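\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Stress-Free Counterexamples to Borsuk's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we show that Borsuk's conjecture fails even for sets whose diameters are independent constraints. Kalai conjectured that a stress-free diameter graph in $\R^d$ is always $(d+1)$-colorable, so that every finite counterexample to Borsuk's conjecture would rest on a coincidence. We disprove this by constructing stress-free diameter graphs in $\R^d$ of chromatic number at least $\frac54d-O(\log^2d)$. The order of growth is best possible, as these graphs are always $2d$-colorable. Our point sets are also in general position.

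The examples survive every small perturbation of the metric. Hence, for large $d$, Borsuk's conjecture fails for all norms sufficiently close to the Euclidean one and in every $d$-dimensional Riemannian manifold. The construction combines rigidity theory with Ramsey theory.
\end{abstract}

\section{Introduction}

The \emph{diameter graph} $\Gamma(X)$ of a finite set $X\subset\R^d$ joins two points of $X$ if their distance is the diameter of $X$. Its chromatic number is the least number of parts of smaller diameter into which $X$ can be divided. We study this number when the edges, viewed as rigid bars, carry no stress.

\subsection{Borsuk's problem and rigidity}

Borsuk \cite{Bor} asked whether every bounded set in $\R^d$ can be divided into $d+1$ parts of smaller diameter. Kahn and Kalai \cite{KK} found finite sets that need $c^{\sqrt d}$ parts with $c>1$; see \cite{AKKR} for a recent value of $c$. Finite counterexamples were later found in dimensions 65, 64 and 63 \cite{Bon,JB,Gri,Ji}, and an infinite compact one in dimension 9 \cite{OAI}.

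These examples are heavily overdetermined. For instance, in the Kahn--Kalai sets a point has $d$ coordinates but lies on superpolynomially many diameters. Kalai proposed that such coincidences are the only reason why Borsuk's conjecture fails. For finite sets his proposal reads as follows. A \emph{stress} is an assignment of real weights $S_{xy}=S_{yx}$ to the edges of $\Gamma(X)$ such that $\sum_yS_{xy}(y-x)=0$ at every $x\in X$. The graph is \emph{stress-free} if it has no nonzero stress. This means that the edge lengths have linearly independent gradients.

\begin{conjecture}[Kalai {\cite[Section 4.1]{Kal}}]\label{conj:kalai}
Every stress-free diameter graph in $\R^d$ is $(d+1)$-colorable.
\end{conjecture}

A stress-free graph has average degree less than $2d$, and so do its subgraphs. It is therefore $2d$-colorable, which rules out anything like the Kahn--Kalai bound. In the other direction, we know of no earlier lower bound better than the $d+1$ given by the regular simplex.

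Dam\'asdi \cite{Dam} recently showed that stress-freeness governs the three-dimensional theory. He proved that extremal diameter graphs in $\R^3$ are stress-free, and used the resulting flexibility to characterize diameter graphs and skeletons of Reuleaux polyhedra. For higher dimensions he lists Conjecture \ref{conj:kalai} as an open problem. He also considers a second notion of genericity, \emph{general position}, which means that no $d+1$ points lie on a hyperplane. Note that a finite counterexample to Borsuk's conjecture that lies on a sphere is never in general position: some point has at least $d+1$ neighbors, and these lie on two different spheres.

\subsection{New results}

We show that the two genericity conditions do not save Borsuk's conjecture, even together.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that for every sufficiently large $d$ there is a finite set $X\subset\R^d$ with the following properties.
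\begin{enumerate}[label=\alph*)]
\item $\Gamma(X)$ is stress-free.
\item $X$ is in general position.
\item $\chi(\Gamma(X))\ge\frac54d-C\log^2d$.
\end{enumerate}
\end{theorem}

This disproves Conjecture \ref{conj:kalai}, and with it Kalai's more general transversality conjecture \cite[Section 4.1]{Kal}. Since a stress-free set can follow any small change of the metric, we obtain counterexamples outside Euclidean geometry as well.

\begin{theorem}\label{thm:stable}
For every sufficiently large $d$, each of the following spaces contains a finite set that cannot be divided into fewer than $\frac54d-C\log^2d$ parts of smaller diameter:
\begin{enumerate}[label=\alph*)]
\item every $d$-dimensional normed space whose Banach--Mazur distance from the Euclidean space is less than $1+\delta_d$, where $\delta_d>0$ depends only on $d$;
\item every $d$-dimensional Riemannian manifold. Here the diameter of the set can be any sufficiently small positive number.
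\end{enumerate}
\end{theorem}

The constant $\frac54$ arises as follows. Suppose that each vertex of an $m$-clique has $\rho$ further neighbors, and that these neighbors show the same $\rho$ colors for every vertex of the clique. Then $\rho+m$ colors are needed, while the clique costs only about $\rho+m/2$ edges per vertex. Rigidity allows $\rho+m/2\approx d$, and we will be able to place arbitrarily many cliques of size $m\approx d/2$.

The main difficulty is to realize such a graph by diameters. We first choose vectors that exclude stresses, without regard to distances. Then we replace the graph by a much larger cover that keeps both the local structure and the lower bound on the chromatic number. On this cover, all errors in the inner products can be corrected by matrices of bounded rank. These matrices are indefinite, but a variant of the Kahn--Kalai construction turns them into Gram matrices at the price of $O(\log^2d)$ extra dimensions.

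Our covers are based on Tutte's construction of triangle-free graphs of large chromatic number \cite{Des}. The sparseness of this construction was studied by Kostochka and Ne\v{s}et\v{r}il \cite{KN}; see also \cite{AKRWZ}. The idea of realizing it geometrically through a sparse form of Gallai's theorem is taken from Davies \cite{Dav} and from Davies, Keller, Kleist, Smorodinsky and Walczak \cite{DKKSW}. A different kind of sparseness was obtained by Buci\'c and Davies \cite{BD}, who found subgraphs of diameter graphs with large girth and large chromatic number.

Section \ref{sec:prelim} collects our tools. Section \ref{sec:template} describes the initial graph and Section \ref{sec:covers} its covers. In Section \ref{sec:existence} we construct the stress-free realization, and in Section \ref{sec:genpos} we move it into general position. Theorem \ref{thm:stable} is proved in Section \ref{sec:applications}, and Section \ref{sec:open} contains open problems.

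\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple, and all digraphs are acyclic orientations of such graphs. We write $[m]=\{1,\dots,m\}$. A coloring is not assumed to be proper unless we say so.

\subsection{Frameworks}

A \emph{labeling} of a graph $G=(V,E)$ is a map $u:V\to\R^d$. Let $\Rc(G)$ be the space of labelings in which every edge has length 1. We call $u\in\Rc(G)$ a \emph{diameter labeling} if all nonadjacent pairs have distance less than 1. A labeling is in \emph{general position} if every set of at most $d+1$ vertices is mapped to affinely independent points. Such a labeling is injective.

Let $U\subset V$. We say that $u\in\Rc(G)$ is \emph{stress-free outside $U$} if the following holds: whenever a function $S:E\to\R$ vanishes on the edges of $G[U]$ and satisfies
\begin{equation}\label{eq:stress}
\sum_{w\in N(v)}S_{vw}(u_w-u_v)=0
\end{equation}
for every $v\notin U$, it is identically zero. For $U=\emptyset$ this is stress-freeness. The condition says that the lengths of the edges not in $G[U]$ have independent gradients with respect to the positions of the vertices not in $U$. So it is an open condition, and the implicit function theorem gives the following.

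\begin{lemma}\label{lem:extend}
Let $u\in\Rc(G)$ be stress-free outside $U$. If $u'\in\Rc(G[U])$ is sufficiently close to $u|_U$, then $u'$ extends to a member of $\Rc(G)$ that is as close to $u$ as we wish.
\end{lemma}

\subsection{Two tools from Ramsey theory}

\begin{theorem}[Frankl and R\"odl {\cite[Theorem 1.4]{FR}}]\label{thm:fr}
There is a constant $c_0>0$ with the following property. Let $n$ be a sufficiently large multiple of $4$, and let $\mathcal A,\mathcal B$ be families of subsets of $[n]$ with $|A\cap B|\ne n/4$ for all $A\in\mathcal A$, $B\in\mathcal B$. Then $|\mathcal A||\mathcal B|\le(4-c_0)^n$.
\end{theorem}

A \emph{combinatorial line} in $T^q$ is obtained by fixing the coordinates outside a nonempty set of \emph{active} coordinates, and letting the active ones take a common value that runs through $T$. Distinct sets $A_1,\dots,A_\ell$, where $\ell\ge2$, form a \emph{cycle} if there are distinct elements $x_i\in A_i\cap A_{i+1}$, with indices taken modulo $\ell$.

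\begin{theorem}[Pr\"omel and Voigt \cite{PV}, as stated in \cite{DKKSW}]\label{thm:pv}
Let $T$ be a finite set with $|T|\ge3$, and let $k,g\ge1$. There are $q$ and $Y_0\subset T^q$ such that every $k$-coloring of $Y_0$ has a monochromatic combinatorial line, and no fewer than $g$ combinatorial lines contained in $Y_0$ form a cycle; that is, every cycle of such lines has length at least $g$.
\end{theorem}

We use it through the following form of Gallai's theorem, derived as in \cite{DKKSW}.

\begin{lemma}\label{lem:gallai}
Let $T\subset T'\subset\R$ be finite sets with $|T|\ge3$, and let $k,g\ge1$. There are a finite set $Y\subset\R$ and a finite family $\Psi$ of increasing affine maps $\R\to\R$ such that
\begin{enumerate}[label=\alph*)]
\item $\psi(T)\subset Y$ and $\psi(T'\setminus T)\cap Y=\emptyset$ for every $\psi\in\Psi$;
\item in every $k$-coloring of $Y$, one of the sets $\psi(T)$ is monochromatic;
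\item the sets $\psi(T)$ are distinct and form no cycle of length less than $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $Y_0\subset T^q$ from Theorem \ref{thm:pv}. Choose $\lambda_1,\dots,\lambda_q>0$ so that the map $(t_i)\mapsto\sum\lambda_it_i$ is injective on $(T')^q$, and let $Y$ be the image of $Y_0$. To a line in $Y_0$ with active set $A$ and fixed coordinates $t_i$ assign the map $\psi(t)=\sum_{i\notin A}\lambda_it_i+t\sum_{i\in A}\lambda_i$. The three properties follow from injectivity.
\end{proof}

\section{The template}\label{sec:template}

Fix an integer $h\ge1$, and put
\[
m=2h+1,\qquad \rho=3h+1,\qquad k=5h+1 .
\]
We define a digraph $F_h$ with two kinds of vertices. For every permutation $\sigma$ of $[m]$ take a transitive tournament $Q_\sigma$ on $2m$ new vertices. These vertices are called \emph{ordinary}, and we write $\sigma_w=\sigma$ for $w\in Q_\sigma$.

Next consider every $j\in[m]$ and every sequence $R_1,\dots,R_m$ of $\rho$-element sets of ordinary vertices such that $\sigma_w(j)=i$ for all $i$ and all $w\in R_i$. Such sets are automatically disjoint. For each of these choices add a vertex $b$, called a \emph{hub}, with an arc to every vertex of $R_1\cup\dots\cup R_m$. We write $j(b)=j$ and $R_i(b)=R_i$. No arc enters a hub, and all out-degrees are at most $m\rho$.

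The \emph{expansion} $F_h^*$ is the undirected graph obtained by replacing each hub $b$ with a clique on $(b,1),\dots,(b,m)$, and joining $(b,i)$ to the vertices of $R_i(b)$. The edges between ordinary vertices are kept.

\begin{lemma}\label{lem:chromatic}
The graph $F_h^*$ has no proper $k$-coloring.
\end{lemma}
\begin{proof}
Suppose it has one. Every $Q_\sigma$ misses exactly $k-2m=h-1$ colors. Say that a color $c$ is \emph{blocked at $j$} if there is an $i$ such that $c$ appears on no $Q_\sigma$ with $\sigma(j)=i$. Let $B_c$ be the set of those $j$ at which $c$ is blocked, and fix such an index $i=i_c(j)$ for each $j\in B_c$.

For a uniformly random $\sigma$, each event $\sigma(j)=i_c(j)$ has probability $1/m$, and any two of them hold together with probability at most $1/(m(m-1))$. By the Bonferroni inequality, $c$ is missing from $Q_\sigma$ with probability at least
\[
\frac{|B_c|}{m}-\binom{|B_c|}{2}\frac1{m(m-1)}\ \ge\ \frac{|B_c|}{2m}.
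\]
Summing over $c$ gives $\sum_c|B_c|\le2m(h-1)$. Hence for some $j$ at most $2(h-1)$ colors are blocked at $j$, and at least $3h+3$ are not. Fix $\rho$ of the latter. For every $i$ we can form a set $R_i$ by taking, in each of these colors, one ordinary vertex $w$ with $\sigma_w(j)=i$. The clique of the corresponding hub avoids all $\rho$ colors. This leaves $k-\rho=m-1$ colors for $m$ vertices, a contradiction.
\end{proof}

We now choose the vectors that will exclude stresses. The matrix with $m$ on the diagonal and $-1$ elsewhere is positive definite of order $m$. So $\R^m$ has a basis $s_1,\dots,s_m$ with
\[
\ip{s_i}{s_i}=m,\qquad \ip{s_i}{s_l}=-1\quad(i\ne l).
\]
Fix distinct unit vectors $a_1,\dots,a_m$ in the open positive quadrant of $\R^2$. Let $W=\R^m\otimes\R^2$, a Euclidean space of dimension $2m$.

\begin{lemma}\label{lem:vectors}
There are vectors $z_w\in W$ for the ordinary vertices $w$, and open arcs $O_j\ni a_j$ of the unit circle within the positive quadrant, with the following properties.
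\begin{enumerate}[label=\alph*)]
\item Any $2m$ of the vectors $z_w$ are linearly independent.
\item For all $w$, $j$ and $\alpha\in O_j$, the function $i\mapsto\ip{s_i\otimes\alpha}{z_w}$ has a unique minimum, at $i=\sigma_w(j)$.
\item For every hub $b$ and every $\alpha\in O_{j(b)}$, the system
\begin{equation}\label{eq:hub}
\sum_{l\ne i}A_{il}\,s_l\otimes\alpha+\sum_{w\in R_i(b)}B_wz_w=0\qquad(i\in[m])
\end{equation}
in the real unknowns $A_{il}=A_{li}$ and $B_w$ has only the zero solution.
\end{enumerate}
\end{lemma}
\begin{proof}
The conditions are open in $\alpha$, so it is enough to satisfy them for $\alpha=a_j$. Let $s_1^*,\dots,s_m^*$ be the dual basis. The vectors $z_w=-\sum_js^*_{\sigma_w(j)}\otimes a_j$ satisfy b), so b) holds on a nonempty open set of choices. Each instance of a) or c) asks for a matrix, whose entries are polynomials in the $z_w$, to have independent columns. Hence it suffices to show that each instance is satisfiable on its own; a generic point of the open set then satisfies all of them.

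This is clear for a). For c), put $\alpha=a_{j(b)}$, let $\alpha^\perp$ be a unit vector orthogonal to $\alpha$, and take indices modulo $m$. Assign to the $\rho=m+h$ vertices of $R_i(b)$ the vectors
\[
s_l\otimes\alpha^\perp\quad(l\in[m]),\qquad s_l\otimes\alpha\quad(l=i+1,\dots,i+h).
\]
In the $i$th equation, the coefficients of $s_l\otimes\alpha$ for $l=i-1,\dots,i-h$ give $A_{il}=0$. As $m=2h+1$, every pair $\{i,l\}$ arises in this way. The vectors assigned to $R_i(b)$ are independent, so all $B_w$ vanish too.
\end{proof}

\section{Ramsey covers}\label{sec:covers}

In this section $F$ is any acyclic digraph and $k$ is any positive integer. A \emph{cover} of $F$ is a digraph $H$ with a map $\pi:V(H)\to V(F)$ that sends the out-neighborhood of each $v$ bijectively onto the out-neighborhood of $\pi(v)$. A cover is \emph{$k$-Ramsey} if for every $k$-coloring $c$ of $V(H)$ there is a map $\zeta:V(F)\to V(H)$ such that $\pi\circ\zeta$ is the identity and
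\begin{equation}\label{eq:ramsey}
c(w)=c(\zeta(\pi(w)))\qquad\text{whenever }f\in V(F)\text{ and }\zeta(f)\to w .
\end{equation}
Thus the out-neighbors of $\zeta(f)$ have the same colors under $c$ as the out-neighbors of $f$ have under $c\circ\zeta$.

A $k$-Ramsey cover of a $k$-Ramsey cover is $k$-Ramsey. Indeed, take $\zeta_1$ for $c$, then $\zeta_2$ for $c\circ\zeta_1$, and use $\zeta_1\circ\zeta_2$. A matrix indexed by $V(F)$ can be pulled back to any cover. This does not increase its rank, and it preserves the values on arcs. We may therefore build the properties we need one at a time.

\subsection{Orthogonal labels}

\begin{lemma}\label{lem:orth}
For all $k,r\ge1$ there is an $n=O(\log(2kr))$ such that every $F$ with out-degrees at most $r$ has a $k$-Ramsey cover with labels $p_v\in\{-1,1\}^n$ satisfying $\ip{p_v}{p_w}=0$ on all arcs $v\to w$.
\end{lemma}
\begin{proof}
Let $4\mid n$, and let $\mu$ be the uniform probability measure on the set $\Omega$ of vectors in $\{-1,1\}^n$ with coordinate sum zero. Note that $|\Omega|\ge2^n/(n+1)$. If no vector of $A\subset\Omega$ is orthogonal to a vector of $B\subset\Omega$, then Theorem \ref{thm:fr} gives
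\begin{equation}\label{eq:fr}
\mu(A)\mu(B)\le(n+1)^2(1-c_0/4)^n\le\frac1{4kr}
\end{equation}
for a suitable $n=O(\log(2kr))$.

Process the vertices of $F$ so that each comes after its out-neighbors. Let $f$ have out-neighbors $f_1,\dots,f_\ell$. The vertices over $f$ are all tuples $v=(p;w_1,\dots,w_\ell)$ where $p\in\Omega$, $w_i$ lies over $f_i$, and $\ip{p}{p_{w_i}}=0$. Put $p_v=p$ and add the arcs $v\to w_i$. This is a cover.

Given $c$, we define $\zeta(f)$ in the same order, together with a set $A_f\subset\Omega$ with $\mu(A_f)\ge1/(2k)$. Every member of $A_f$ will be the label of a vertex over $f$ of color $c(\zeta(f))$. By \eqref{eq:fr}, the vectors orthogonal to no member of $A_{f_i}$ have measure at most $1/(2r)$. So for at least half of the vectors $p\in\Omega$ there is a vertex $v_p=(p;w_1,\dots,w_\ell)$ over $f$ with $c(w_i)=c(\zeta(f_i))$ for all $i$. Let $A_f$ consist of those $p$ for which $v_p$ has the most frequent color, and let $\zeta(f)$ be one of these vertices $v_p$. Then \eqref{eq:ramsey} holds.
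\end{proof}

\subsection{Prescribed values and incidences}

The next two lemmas are proved by induction on $|V(F)|$, starting from the empty digraph. They share the following version of Tutte's step.

Let $f$ be a sink of $F$ and let $\pi':H'\to F-f$ be a $k$-Ramsey cover. Let $I$ be the set of vertices $v$ of $H'$ with $\pi'(v)\to f$. Suppose we have chosen numbers $\tau_v$ for $v\in I$, a set $T$ containing them, and a set $T'\supset T$. Take $Y$ and $\Psi$ from Lemma \ref{lem:gallai}. Form $H$ from $Y$ and disjoint copies $H'_\psi$ of $H'$, one for each $\psi\in\Psi$, by adding an arc from the copy of $v$ in $H'_\psi$ to $\psi(\tau_v)$ for every $v\in I$. Mapping $Y$ to $f$ makes $H$ a cover of $F$.

This cover is $k$-Ramsey. Given a coloring, choose $\psi$ so that $\psi(T)$ is monochromatic, let $\zeta(f)$ be any point of $\psi(T)$, and take the other values of $\zeta$ from the Ramsey property of $H'_\psi$.

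\begin{lemma}\label{lem:values}
Let $\gamma$ be any real function on the arcs of $F$. There is a $k$-Ramsey cover with numbers $\theta_v$ and nonconstant affine functions $\varphi_v:\R\to\R$ such that $\varphi_v(\theta_w)=\gamma(\pi(v),\pi(w))$ on all arcs $v\to w$.
\end{lemma}
\begin{proof}
In the induction step, put $\tau_v=\varphi_v^{-1}(\gamma(\pi'(v),f))$ for $v\in I$. Let $T=T'$ be any finite set of size at least 3 containing these numbers. Give the copy of $v$ in $H'_\psi$ the number $\psi(\theta_v)$ and the function $\varphi_v\circ\psi^{-1}$. Give $y\in Y$ the number $y$ and the identity function. The old arcs keep their values, and a new arc gets the value $\varphi_v(\tau_v)=\gamma(\pi'(v),f)$.
\end{proof}

\begin{lemma}\label{lem:incidence}
For every $g$ there is a $k$-Ramsey cover $H$ of $F$ whose underlying graph has no cycle of length less than $g$, together with points $P_v\in\R^2$ and pairwise distinct nonvertical lines $L_v$, such that $P_w\in L_v$ if and only if $v\to w$.
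\end{lemma}
\begin{proof}
In the induction step, translate the points and lines of $H'$ so that no point lies on the vertical axis and the lines meet this axis in distinct points $(0,\tau_v)$. Let $T$ consist of the $\tau_v$ with $v\in I$ and three further numbers that differ from all $\tau_v$. Let $T'=T\cup\{\tau_v:v\in V(H')\}$.

Represent $H'_\psi$ by applying the map $(x,y)\mapsto(x,\psi(y)+\kappa_\psi x)$ to the points and lines of $H'$. For generic numbers $\kappa_\psi$ the lines are distinct, and no point of one copy lies on a line of another, because no point has $x=0$. For $y\in Y$ put $P_y=(0,y)$, and let $L_y$ be a new nonvertical line that avoids all the points. The line of $v$ in $H'_\psi$ meets the axis at $(0,\psi(\tau_v))$. By Lemma \ref{lem:gallai} a), this is one of the points $P_y$ exactly when $v\in I$. So the incidences are correct.

A cycle within one copy has length at least $g$ by induction. Any other cycle is divided by its vertices in $Y$ into paths, each of which runs through one copy. A vertex of $Y$ has at most one neighbor in each copy, so consecutive paths use different copies. We obtain a closed walk without backtracking in the incidence graph of the sets $\psi(T)$. This walk contains a cycle of these sets, so by Lemma \ref{lem:gallai} c) the original cycle has at least $g$ vertices in $Y$.
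\end{proof}

\begin{proposition}\label{prop:cover}
Let $F$ have out-degrees at most $r$, let $n$ be as in Lemma \ref{lem:orth}, let $g\ge1$, and let $\gamma_0,\gamma_1,\gamma_2$ be real functions on the arcs of $F$. There is a $k$-Ramsey cover $H$ whose underlying graph has no cycle of length less than $g$, with vectors $p_v\in\{-1,1\}^n$ and symmetric matrices $Z,M_0,M_1,M_2$ indexed by $V(H)$, such that
\begin{enumerate}[label=\alph*)]
\item $\ip{p_v}{p_w}=0$ if $v$ and $w$ are adjacent;
\item $Z$ has rank at most $81$, $Z(v,w)=0$ if $v$ and $w$ are adjacent, and $Z(v,w)>0$ otherwise;
\item $M_t$ has rank at most $12$, and $M_t(v,w)=\gamma_t(\pi(v),\pi(w))$ on all arcs $v\to w$.
\end{enumerate}
\end{proposition}
\begin{proof}
We pass to covers repeatedly and pull back the data already obtained. Lemma \ref{lem:orth} gives a).

Next apply Lemma \ref{lem:incidence}, and let $\Lambda(v,w)$ be the signed vertical distance from $P_w$ to $L_v$. This matrix has rank at most 3. On an arc $v\to w$ we have $\Lambda(v,w)=0$ and $\Lambda(w,v)\ne0$. Three applications of Lemma \ref{lem:values} give matrices $\Phi_t$ of rank at most 2 such that $\Lambda(w,v)\Phi_t(v,w)$ has the value required in c) on each arc $v\to w$. Put
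\[
M_t(v,w)=\Lambda(w,v)\Phi_t(v,w)+\Lambda(v,w)\Phi_t(w,v).
\]
The rank of an entrywise product is at most the product of the ranks, so c) holds.

Finally, apply Lemma \ref{lem:incidence} once more, with the given $g$. If $\Lambda'$ is the resulting matrix, then $Z(v,w)=\Lambda'(v,w)^2\Lambda'(w,v)^2$ satisfies b).
\end{proof}

\section{Existence of stress-free diameter graphs}\label{sec:existence}

The matrices of Proposition \ref{prop:cover} need not be positive semidefinite. The next lemma repairs this, using the tensor squares of Kahn and Kalai \cite{KK}.

\begin{lemma}\label{lem:gram}
Let $J$ be a symmetric matrix of rank at most $R$ indexed by a finite set $V$, and let $p_v\in\{-1,1\}^n$ for $v\in V$. There are vectors $y_v\in\R^{(R+1)n^2}$ such that $\ip{y_v}{y_w}\ge J(v,w)$ for all $v,w$, with equality whenever $\ip{p_v}{p_w}=0$.
\end{lemma}
\begin{proof}
Write $J(v,w)=\ip{\xi_v}{\xi_w}-\ip{\eta_v}{\eta_w}$, where the dimensions of $\xi_v$ and $\eta_v$ add up to at most $R$. Let $q_v$ be the vector of off-diagonal entries of $p_v\otimes p_v$, divided by $\sqrt n$. Then $\ip{q_v}{q_w}=\ip{p_v}{p_w}^2/n-1$. For $y_v=(\lambda\,p_v\otimes p_v,\ \xi_v,\ q_v\otimes\eta_v)$ we get
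\[
\ip{y_v}{y_w}=J(v,w)+\ip{p_v}{p_w}^2\Big(\lambda^2+\frac{\ip{\eta_v}{\eta_w}}n\Big).
\]
It remains to take $\lambda$ large.
\end{proof}

We now fix the parameters for Theorem \ref{thm:main}. Let $d$ be large and put $h=\lfloor d/4-C'\log^2d\rfloor$. Define $m,\rho,k$ as in Section \ref{sec:template}, and put $r=m\rho$. Lemma \ref{lem:orth} gives $n=O(\log d)$, so for a suitable absolute constant $C'$ we have
\begin{equation}\label{eq:dim}
2m+106+199n^2\le d .
\end{equation}
Take the vectors $z_w$ from Lemma \ref{lem:vectors}, and let $e_1,e_2$ be the standard basis of $\R^2$. Define three functions on the arcs of $F_h$ by
\[
\gamma_0(v,w)=\ip{z_v}{z_w}\quad\text{for ordinary }v,\qquad
\gamma_t(b,w)=\ip{s_i\otimes e_t}{z_w}\quad\text{for }w\in R_i(b),\ t=1,2.
\]
All other values are zero. Let $H$ be the cover of $F_h$ given by Proposition \ref{prop:cover} with
\[
g=(d+1)(r+1)^{2m}+1 .
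\]
A vertex of $H$ is called ordinary or a hub according to its image under $\pi$, from which it also inherits $\sigma_w$, $z_w$ and $j(b)$. For a hub $b$ of $H$, let $R_i(b)$ be the set of its out-neighbors that lie over $R_i(\pi(b))$. We define the expansion $H^*$ exactly as we did for $F_h$.

\begin{lemma}\label{lem:chromaticH}
We have $\chi(H^*)\ge5h+2$.
\end{lemma}
\begin{proof}
Let $c$ be a proper $k$-coloring of $H^*$. Color the ordinary vertices of $H$ by $c$ and the hubs arbitrarily, and take $\zeta$ as in \eqref{eq:ramsey}. In $F_h^*$, give an ordinary vertex $f$ the color $c(\zeta(f))$, and give $(b,i)$ the color $c((\zeta(b),i))$. By \eqref{eq:ramsey}, every edge of $F_h^*$ receives the same two colors as some edge of $H^*$. This contradicts Lemma \ref{lem:chromatic}.
\end{proof}

\begin{lemma}\label{lem:realize}
There are nonzero vectors $x_v\in W\oplus\R^{106}\oplus\R^{199n^2}$, $v\in V(H^*)$, such that $\ip{x_v}{x_w}=0$ on the edges of $H^*$ and $\ip{x_v}{x_w}>0$ on all other pairs. The $W$-component of $x_w$ is $\varepsilon z_w$ for ordinary $w$, and that of $x_{(b,i)}$ is $s_i\otimes\alpha_b$. Here $\varepsilon>0$ and $\alpha_b\in O_{j(b)}$.
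\end{lemma}
\begin{proof}
Choose pairwise distinct unit vectors $\alpha_b=(\alpha_b^1,\alpha_b^2)\in O_{j(b)}$ for the hubs of $H$. For a hub $b$ and an ordinary vertex $w$, put
\[
N(b,w)=\lambda_1Z(b,w)-\alpha_b^1M_1(b,w)-\alpha_b^2M_2(b,w).
\]
If $w\in R_l(b)$, then $N(b,w)=-\ip{s_l\otimes\alpha_b}{z_w}$ and $l=\sigma_w(j(b))$. If $b$ and $w$ are not adjacent, then $Z(b,w)>0$. Hence, by Lemma \ref{lem:vectors} b), we can fix $\lambda_1$ so large that
\begin{equation}\label{eq:hubord}
\ip{s_i\otimes\alpha_b}{z_w}+N(b,w)\ge0,\quad\text{with equality exactly when }w\in R_i(b).
\end{equation}
The rank of $N$ is at most $81+12+12=105$. Write $N(b,w)=\ip{\mu_b}{\nu_w}$ with $\mu_b,\nu_w\in\R^{105}$, and define the unit vectors
\[
\beta_b=\Big(\sqrt{1-\varepsilon^2|\mu_b|^2},\ \varepsilon\mu_b\Big)\in\R^{106}.
\]
For distinct hubs we have $0<\ip{\alpha_b}{\alpha_{b'}}<1$. So we can fix $\varepsilon>0$ so small that
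\begin{equation}\label{eq:hubhub}
\ip{\beta_b}{\beta_{b'}}>\ip{\alpha_b}{\alpha_{b'}}>0\qquad(b\ne b').
\end{equation}
For ordinary $v,w$, the expression
\begin{equation}\label{eq:ordord}
\lambda_2Z(v,w)+\varepsilon^2\big(\ip{z_v}{z_w}-M_0(v,w)\big)
\end{equation}
vanishes if $v$ and $w$ are adjacent. Fix $\lambda_2$ so large that it is positive in all other cases. On the ordinary vertices, the symmetric matrix
\[
J(v,w)=\lambda_2Z(v,w)-\varepsilon^2M_0(v,w)-\ip{\nu_v}{\nu_w}
\]
has rank at most $81+12+105=198$. Let $y_v\in\R^{199n^2}$ be the vectors given for it by Lemma \ref{lem:gram}. We define
\[
x_{(b,i)}=(s_i\otimes\alpha_b,\ \beta_b,\ 0),\qquad x_w=(\varepsilon z_w,\ (0,\nu_w),\ y_w).
\]
These vectors are nonzero, and there are three kinds of pairs to check.
\begin{itemize}
\item We have $\ip{x_{(b,i)}}{x_{(b',l)}}=\ip{s_i}{s_l}\ip{\alpha_b}{\alpha_{b'}}+\ip{\beta_b}{\beta_{b'}}$. This is zero if $b=b'$ and $i\ne l$. If $b\ne b'$, it is positive by \eqref{eq:hubhub}.
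\item The product $\ip{x_{(b,i)}}{x_w}$ is $\varepsilon$ times the left-hand side of \eqref{eq:hubord}.
\item For ordinary $v,w$, the product $\ip{x_v}{x_w}$ is at least \eqref{eq:ordord}. Equality holds if $v$ and $w$ are adjacent, since then $\ip{p_v}{p_w}=0$.\qedhere
\end{itemize}
\end{proof}

By \eqref{eq:dim} we may regard the $x_v$ as vectors of $\R^d$. Put $u_v=x_v/(\sqrt2\,|x_v|)$. Then
\[
|u_v-u_w|^2=1-\frac{\ip{x_v}{x_w}}{|x_v||x_w|},
\]
so $u$ is a diameter labeling of $H^*$.

Call $D\subset V(H)$ \emph{closed} if no arc leaves $D$. Let $D^*$ be the corresponding set of vertices of $H^*$, in which each hub of $D$ is replaced by its clique.

\begin{lemma}\label{lem:stressfree}
The labeling $u$ is stress-free outside $D^*$ for every closed set $D$. In particular, it is stress-free.
\end{lemma}
\begin{proof}
Suppose $S$ vanishes on the edges within $D^*$ and satisfies \eqref{eq:stress} at every $v\notin D^*$. Taking the inner product of \eqref{eq:stress} with $u_v$ gives $\sum_wS_{vw}=0$, hence $\sum_wS_{vw}u_w=0$. So the symmetric weights $S'_{vw}=S_{vw}/(|x_v||x_w|)$ satisfy
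\begin{equation}\label{eq:linear}
\sum_{w\in N(v)}S'_{vw}x_w=0\qquad(v\notin D^*).
\end{equation}
We use only the $W$-component of this equation.

Let $b\notin D$ be a hub. The equations at $(b,1),\dots,(b,m)$ form the system \eqref{eq:hub}, with $\alpha=\alpha_b$, $A_{il}=S'_{(b,i)(b,l)}$ and $B_w=\varepsilon S'_{(b,i)w}$. By Lemma \ref{lem:vectors} c), $S'$ vanishes on all edges incident to this clique.

Now go through the ordinary vertices $v\notin D$ so that the tail of each arc precedes its head. Since $D$ is closed, every arc entering $v$ starts outside $D$, and we already know that its edge has weight zero. So \eqref{eq:linear} is a linear relation among the vectors $z_w$ of the out-neighbors of $v$. These lie over fewer than $2m$ vertices of $F_h$, all distinct. By Lemma \ref{lem:vectors} a), their weights vanish too. Every edge not within $D^*$ has now been considered, so $S=0$.
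\end{proof}

\section{General position}\label{sec:genpos}

Since $H$ has no short cycles, small parts of $H^*$ are very flexible. We exploit this through the following lemma.

\begin{lemma}\label{lem:blocks}
Let $G$ be a graph whose blocks are cliques with at most $m$ vertices, and let $d\ge2m$. Then $\Rc(G)$ is a connected real analytic manifold, and the labelings in general position are dense in it.
\end{lemma}
\begin{proof}
We use induction on the number of vertices. Choose a vertex $v$ in an end block that is not a cut vertex. Let $G'=G-v$, $K=N(v)$ and $\ell=|K|<m$. If $\ell=0$, then $v$ can be placed anywhere and the statement follows at once. So let $\ell\ge1$.

In any labeling in $\Rc(G')$, the clique $K$ is a regular simplex. Let $o$ be its center, and let $\Pi$ be the $(\ell-1)$-dimensional linear space parallel to it. The possible positions of $v$ form a $(d-\ell)$-dimensional sphere with affine hull $o+\Pi^\perp$. Thus $\Rc(G)$ is an analytic sphere bundle over $\Rc(G')$, and it is connected.

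A polynomial that is nonzero somewhere on a connected analytic manifold is nonzero on a dense open set. So it is enough to find, for each set $T$ of at most $d$ vertices of $G'$, one labeling in which $T\cup\{v\}$ is affinely independent. By adding isolated vertices to $G'$ and $T$, which preserves the conclusion for $G'$, we may assume that $|T|=d$.

We claim that in some labeling $u\in\Rc(G')$, the orthogonal projections to $\Pi$ of the vectors $u_t-o$, $t\in T$, span $\Pi$. Start from a labeling in general position, and mark $\ell-1$ vertices of $T\setminus K$. After the edges within $K$ are deleted from $G'$, each component contains at most one vertex of $K$. Call the position of this vertex the pivot of the component. If there is no such vertex, take a generic point as the pivot. The components can be rotated independently about their pivots.

Within one component, the vectors from the pivot to the marked vertices are linearly independent, and there are at most $\ell-1\le\dim\Pi^\perp$ of them. Rotate them into $\Pi^\perp$. Every linear map $\Pi^\perp\to\Pi$ is a block of a skew-symmetric map. Hence small further rotations give these vectors any prescribed small projections to $\Pi$. So the projections of the marked vertices range over a nonempty open subset of $\Pi^{\ell-1}$. Such a set contains a basis of $\Pi$, which proves the claim.

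The claim asks for the matrix of inner products $\ip{u_t-o}{u_w-o}$, $t\in T$, $w\in K$, to have its largest possible rank $\ell-1$. It therefore holds on a dense open subset of $\Rc(G')$, and so it holds for some labeling in general position. In that labeling $T$ spans a hyperplane. If this hyperplane contained $o+\Pi^\perp$, its normal would lie in $\Pi$ and be orthogonal to all the projections, which is impossible. So $v$ can be placed off the hyperplane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal U\subset\Rc(H^*)$ be the set of diameter labelings that are stress-free outside $D^*$ for every closed $D$. It is open in $\Rc(H^*)$, and it is nonempty by Lemma \ref{lem:stressfree}.

Let $T$ be a set of at most $d+1$ vertices of $H^*$, and let $D$ be the smallest closed set with $T\subset D^*$. The out-degrees of $H$ are at most $r$ and its directed paths have at most $2m$ arcs. Hence $|D|\le(d+1)(r+1)^{2m}<g$, and $D$ induces a forest in $H$. The blocks of $H^*[D^*]$ are therefore cliques with at most $m$ vertices.

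Take any $u\in\mathcal U$. By Lemma \ref{lem:blocks}, an arbitrarily small change of $u|_{D^*}$ within $\Rc(H^*[D^*])$ makes $T$ affinely independent. By Lemma \ref{lem:extend}, this change extends to $H^*$. So the labelings in which $T$ is affinely independent form a dense open subset of $\mathcal U$. There are finitely many sets $T$, so $\mathcal U$ contains a labeling in general position.

Let $X$ be its image. Then $\Gamma(X)$ is isomorphic to $H^*$ and is stress-free. By Lemma \ref{lem:chromaticH},
\[
\chi(\Gamma(X))\ge5h+2\ge\tfrac54d-C\log^2d
\]
for a suitable absolute constant $C$.
\end{proof}

\section{Further connections and applications}\label{sec:applications}

\subsection{Changing the metric}

\begin{lemma}\label{lem:perturb}
Let $X\subset\R^d$ be a finite set of diameter $1$ with a stress-free diameter graph, and let $B$ be a ball containing $X$ in its interior. There is a $\delta>0$ with the following property. If $\varrho$ is a continuous metric on $B$ with $\big|\varrho(x,y)-|x-y|\big|\le\delta$ for all $x,y\in B$, then $(B,\varrho)$ contains a set of diameter $1$ whose diameter graph is isomorphic to $\Gamma(X)$.
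\end{lemma}
\begin{proof}
Let $E$ be the edge set of $\Gamma(X)$. The map that assigns to a labeling its vector of Euclidean edge lengths has surjective derivative at $X$. So for small $\delta$ there is a continuous family of labelings $u(t)$, indexed by the cube $Q=[1-\delta,1+\delta]^E$, such that $u(t)$ has edge lengths $t$ and $u(\mathbf 1)$ is $X$. By decreasing $\delta$, we may assume that every $u(t)$ is injective, lies in $B$, and keeps nonadjacent pairs at distance less than $1-\delta$.

Let $\Lambda(t)\in\R^E$ be the vector of $\varrho$-lengths of the edges of $u(t)$. The continuous map $t\mapsto\mathbf 1+t-\Lambda(t)$ sends $Q$ into itself, so it has a fixed point $t$ by Brouwer's theorem. In $u(t)$ every edge has $\varrho$-length 1, and all other pairs have $\varrho$-distance less than 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Apply Lemma \ref{lem:perturb} to the set from Theorem \ref{thm:main}. In a), choose coordinates with $|x|\le\|x\|\le(1+\delta_d)|x|$, where $\delta_d$ is $\delta$ divided by the diameter of $B$. In b), fix a point $o$ of the manifold and identify its tangent space isometrically with $\R^d$. As $\lambda\to0$, the metrics $\lambda^{-1}\operatorname{dist}(\exp_o(\lambda x),\exp_o(\lambda y))$ converge to $|x-y|$ uniformly on $B$. So we obtain a suitable set of diameter $\lambda$ for every small $\lambda>0$.
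\end{proof}

\subsection{Typical norms}

Alon, Buci\'c and Davies \cite{ABD} proved that the unit distance graph of a typical norm on $\R^d$, in the sense of Baire category, is $2d$-colorable. Hence no superlinear bound can replace the one in Theorem \ref{thm:stable} a). Together, the two results show that for a typical norm near the Euclidean one, the largest chromatic number of a finite diameter graph lies between $(\frac54-o(1))d$ and $2d$.

\section{Open problems}\label{sec:open}

\subsection{The right constant}

Let $\chi_{\mathrm{sf}}(d)$ be the largest chromatic number of a stress-free diameter graph in $\R^d$. We have shown that $\frac54d-O(\log^2d)\le\chi_{\mathrm{sf}}(d)\le2d$. We do not know the correct constant.

Our cliques cannot be made essentially larger within the present setting of vectors with nonnegative inner products. Two disjoint $m$-cliques of unit vectors with no edge between them have a Gram matrix $\left(\begin{smallmatrix}I&M\\M^\top&I\end{smallmatrix}\right)$ in which $M$ has positive entries. By the Perron--Frobenius theorem, its rank is at least $2m-1$.

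\begin{question}
Is $\chi_{\mathrm{sf}}(d)=(\frac54+o(1))d$?
\end{question}

\subsection{Small dimensions}

Our argument needs very large $d$, and we have made no attempt to estimate the threshold. In particular, it does not answer the questions about $\R^4$ raised in \cite{Dam}.

\begin{question}
What is the smallest $d$ with $\chi_{\mathrm{sf}}(d)>d+1$?
\end{question}

\end{document}
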